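# A short proof of the Wang–Xie–Zhang theorem on self-similar Navier–Stokes flows with large swirl forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Xie and Zhang determined the amplitudes of a swirl-free homogeneous force for which the stationary Navier–Stokes equations have an axisymmetric self-similar solution in a half-space. They also showed that solvability persists when a swirl force of any size is added. We give a short proof of their full theorem. Convexity and one integration by parts replace the blow-up analysis. A single lemma, proved by Rolle's theorem, supplies all the estimates for the swirl equation. No regularity theory for the Stokes system is needed, and the uniqueness threshold becomes explicit.

## 1. Introduction

Let $\rho$, $\varphi$, $\theta$ be the radius, polar angle and azimuth. In $\mathbb R^3_+=\{x_3>0\}$ consider

$$
-\Delta u+(u\cdot\nabla)u+\nabla p=F,\qquad \operatorname{div}u=0,\qquad u=0\ \text{ on }\partial\mathbb R^3_+\setminus\{0\},
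\tag{1}
$$

with the force

$$
F=\lambda\rho^{-3}\bigl(X(\varphi)e_\rho+Y(\varphi)e_\varphi\bigr)+\mu\rho^{-3}Z(\varphi)e_\theta .
$$

We assume that the two fields multiplying $\lambda$ and $\mu$ are in $C^1_{\rm loc}(\overline{\mathbb R^3_+}\setminus\{0\})$. In particular $X,Y,Z\in C^1[0,\pi/2]$.

A *solution* always means a bounded-profile solution in the sense of [WXZ]. This is a pair

$$
u=\rho^{-1}\bigl(f(\varphi)e_\rho+g(\varphi)e_\varphi+h(\varphi)e_\theta\bigr),\qquad p=\rho^{-2}P(\varphi),
$$

with $u\in W^{1,2}\cap L^\infty$ and $p\in L^2$ on every half-annulus $\mathbb R^3_+\cap\{\rho_1<\rho<\rho_2\}$, $0<\rho_1<\rho_2<\infty$. The equations hold in distributions in $\mathbb R^3_+$, and the boundary condition holds as a trace. The profile $h$ is the swirl. Define

$$
G(\varphi)=X(\varphi)+2\int_0^\varphi Y(\tau)\,d\tau,\qquad
\mathcal C=-\int_0^{\pi/2}G(\tau)\sin\tau\cos\tau\,d\tau,
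$$

$$
\mathcal N(\varphi)=\int_0^\varphi\bigl(G(\tau)+2\mathcal C\bigr)\sin\tau\,(\cos\varphi-\cos\tau)\,d\tau .
$$

**Theorem** ([WXZ, Theorem 1.1]). *Every solution has $u\in C^{2,\alpha}_{\rm loc}$ and $p\in C^{1,\alpha}_{\rm loc}$ in $\overline{\mathbb R^3_+}\setminus\{0\}$, for all $0<\alpha<1$.*

*(i) Let $I$ be the set of $\lambda$ for which (1) has a solution with $\mu=0$. Then $I$ is an open interval $(\underline\lambda,\overline\lambda)$ containing $0$. For $\lambda\in I$ this solution is unique and has no swirl. Moreover,*

$$
\overline\lambda=+\infty\iff\mathcal N\ge0,\qquad\qquad
\underline\lambda=-\infty\iff\mathcal N\le0 .
$$

*(ii) For every $\lambda\in I$ and every $\mu\in\mathbb R$, problem (1) has a solution. It is unique among all solutions if $|\mu|\,\|Z\|_{C^0}<\varepsilon_\lambda$. Here $\varepsilon_\lambda>0$ can be chosen independently of $\lambda$ on each compact subinterval of $I$.*

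The two equivalences in (i) are exactly the four sign cases listed in [WXZ].

### Previous work

For $F=0$, Kang, Miura and Tsai [KMT, Theorem 5.1] proved that only the zero solution exists. Shi [Sh] studied the forced problem in the whole space. The theorem above is due to Wang, Xie and Zhang, and theirs is the only earlier proof I know.

The reduction of such flows to a Riccati equation coupled with a linear equation goes back to Goldshtik [Go] and Serrin [Se]. In particular, the positive operator $W$ below already occurs in Serrin's equations; see [Ham, (1.3)]. From [WXZ] I keep the strategy for (ii): positivity bounds the Riccati unknown from below, this bound controls the swirl, and Schauder's theorem applies. The devices used for (i) are classical in disconjugacy theory; compare [Har, Chapter XI] and [MM].

### What is new

The contribution is a simpler proof.

| Step | In [WXZ] | Here |
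|---|---|---|
| $I$ is an interval; its ends | Blow-up times and comparison with rescaled singular solutions, in three cases (Lemmas 3.4, 3.5) | Convexity of $M^2$ and one test function |
| Swirl estimates | A barrier and a weak maximum principle, plus separate $C^1$ estimates for continuity and uniqueness (Lemmas 4.2–4.4) | One application of Rolle's theorem |
| Fixed point | An invariant set depending on $\mu$ | One global Lipschitz bound on a set independent of $\mu$ |
| Regularity | Interior and boundary Stokes estimates, and compatibility conditions at the axis (Lemma 2.1) | The ODEs and interior regularity for $\Delta$ |

The proof also gives an explicit uniqueness condition, which involves only the $L^1$ norm of $Z$. Let $g_\lambda$ be the profile $g$ of the solution in (i), and put $b(\lambda)=\sup(-g_\lambda/\sin\varphi)$. We show that $b$ is finite, nonnegative and convex on $I$, and that uniqueness holds whenever

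$$
|\mu|\int_0^{\pi/2}|Z|\,d\varphi<\sqrt2\,e^{-2b(\lambda)} .
\tag{2}
$$

No result of [WXZ] is used. Besides local existence, uniqueness and continuous dependence for ODEs, we need two textbook facts.

* **Schauder's theorem** [GT, Corollary 11.2]. A continuous self-map of a nonempty closed convex subset of a Banach space has a fixed point if its image is precompact.
* **Interior regularity for $\Delta$** [LL, Theorems 10.2, 10.3]. Let $v$ be continuous and $0<\alpha<1$. If the distribution $\Delta v$ is locally bounded, then $v\in C^{1,\alpha}_{\rm loc}$. If $\Delta v\in C^{0,\alpha}_{\rm loc}$, then $v\in C^{2,\alpha}_{\rm loc}$.

## 2. The reduced system

Put $t=\cos\varphi$ and $s=\sin\varphi=\sqrt{1-t^2}$. The wall is $t=0$ and the axis is $t=1$. We regard all profiles as functions of $t$. A prime means $d/dt$, and a dot means $d/d\varphi=-s\,d/dt$. We write $\|\cdot\|$ for the supremum norm and $\|\cdot\|_1$ for the norm of $L^1((0,1),dt)$.

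For $v\in C[0,1]$ define

$$
W[v](t)=(1-t)^2\int_0^t y\,v(y)\,dy+t\int_t^1(1-y)^2v(y)\,dy .
$$

In the variable $t$ we have $\mathcal N=\int_t^1(t-y)(G+2\mathcal C)\,dy$. Differentiating twice gives

$$
\mathcal N''=-G-2\mathcal C,\qquad W[v]''=-s^2v+2\int_0^t y\,v(y)\,dy .
\tag{3}
$$

Both $\mathcal N$ and $W[v]$ lie in $C^2[0,1]$ and vanish together with their first derivatives at $t=1$. Both also vanish at $t=0$; for $\mathcal N$ this is the definition of $\mathcal C$. By Taylor's formula,

$$
N=\mathcal N/s^4\qquad\text{and}\qquad Qv=W[v]/s^4
$$

are continuous on $[0,1]$. The operator $Q$ is linear, and $Q1=\frac16\bigl(1-(1+t)^{-2}\bigr)\le\frac18$. Since its kernel is nonnegative,

$$
v\ge0\ \Longrightarrow\ Qv\ge0,\qquad\qquad \|Qv\|\le\tfrac18\|v\|\quad\text{for all }v.
\tag{4}
$$

Finally, set

$$
\mathcal X=\{M\in C^1[0,1]:M(0)=0\},\qquad \mathcal R(M)=M'+\tfrac12M^2 .
$$

**Proposition 1.** *The formulas $M=g/s$ and $V=sh$ give a bijection between solutions of (1) and pairs $M\in\mathcal X$, $V\in C^1[0,1]\cap C^2[0,1)$ satisfying*

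$$
\mathcal R(M)=\lambda N+Q(k^2),\qquad k=V/s^2,
\tag{5}
$$

$$
V''+MV'=-\mu Z/s,\qquad V(0)=V(1)=0 .
\tag{6}
$$

*Every solution has the regularity stated in the Theorem.*

Here $k\in C[0,1]$, because $V\in C^1[0,1]$ and $V(1)=0$. The right side of (6) is integrable, with

$$
\delta:=\|\mu Z/s\|_1=|\mu|\int_0^{\pi/2}|Z|\,d\varphi .
$$

We first solve (5)–(6), and prove Proposition 1 in Section 5.

## 3. Two lemmas

Solutions of $w'+aw=r$ are given by

$$
w(t)=e^{-\int_c^ta}\,w(c)+\int_c^te^{-\int_y^ta}\,r(y)\,dy .
\tag{7}
$$

In particular, if $w(c)=0$ and $a\ge-b$ for a constant $b\ge0$, then

$$
|w(t)|\le e^b\|r\|_1\qquad(0\le c\le t\le1).
\tag{8}
$$

These formulas apply to the Riccati operator through the identity

$$
(M_1-M_2)'+\tfrac12(M_1+M_2)(M_1-M_2)=\mathcal R(M_1)-\mathcal R(M_2).
\tag{9}
$$

The first lemma is the usual comparison principle.

**Lemma 2.** *Let $m\in\mathcal X$ and $n\in C[0,1]$ satisfy $\mathcal R(m)\le n$. Then $\mathcal R(M)=n$ has exactly one solution $M\in\mathcal X$, and $m\le M\le\|n\|$.*

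*Proof.* Let $M$ be the unique local solution with $M(0)=0$. As long as it exists, $M\ge m$ by (9) and (7), and $M\le\|n\|$ because $M'\le n$. Hence it extends to $[0,1]$. ∎

The second lemma contains every swirl estimate we need. Its constants depend only on a lower bound for $M$.

**Lemma 3.** *Let $M\in C[0,1]$ satisfy $M\ge-b$, where $b\ge0$, and let $r\in C[0,1)$ be integrable. Then*

$$
V''+MV'=r,\qquad V(0)=V(1)=0
$$

*has exactly one solution $V\in C^1[0,1]\cap C^2[0,1)$. With $A=e^b\|r\|_1$,*

$$
\|V/s^2\|\le A,\qquad \|V'\|_1\le2A .
$$

*Proof.* By (7), $V'$ is determined by $V'(0)$ and is continuous on $[0,1]$. The integral $\int_0^1V'$ is an affine function of $V'(0)$ with positive slope, so it vanishes for exactly one choice. This gives existence and uniqueness.

By Rolle's theorem, $V'$ has a first zero $c\in[0,1]$. On $[c,1]$, (8) gives $|V'|\le A$, and hence $|V(t)|\le A(1-t)$. On $[0,c]$ the function $V$ is monotone and starts at $0$, so there

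$$
|V(t)|\le\int_0^c|V'|=|V(c)|\le A(1-c)\le A(1-t).
$$

Both estimates follow, since $1-t\le s^2$. ∎

## 4. Proof of the Theorem

### Part (i)

If $\mu=0$, then $V=0$ by Lemma 3, so there is no swirl. Thus $\lambda\in I$ exactly when $\mathcal R(M)=\lambda N$ has a solution $M_\lambda\in\mathcal X$, and this solution is unique. Clearly $0\in I$. The set $I$ is open by continuous dependence on parameters.

*Convexity.* Let $\lambda_0,\lambda_1\in I$, let $0\le\kappa\le1$, and put $\lambda=(1-\kappa)\lambda_0+\kappa\lambda_1$. Since the square is convex,

$$
\mathcal R\bigl((1-\kappa)M_{\lambda_0}+\kappa M_{\lambda_1}\bigr)\le\lambda N .
$$

By Lemma 2, $\lambda\in I$ and $M_\lambda\ge(1-\kappa)M_{\lambda_0}+\kappa M_{\lambda_1}$. So $I$ is an interval, and $b(\lambda)=-\min M_\lambda\ge0$ is convex on $I$.

*The ends of $I$.* If $N\ge0$, then $\mathcal R(0)\le\lambda N$ for all $\lambda\ge0$, so $\overline\lambda=+\infty$ by Lemma 2. Otherwise, choose $\psi\in C_c^\infty(0,1)$ with $\int N\psi^2<0$. For every $\lambda\in I$, integration by parts and completing the square give

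$$
\lambda\int_0^1N\psi^2=\int_0^1\Bigl(\tfrac12M_\lambda^2\psi^2-2M_\lambda\psi\psi'\Bigr)\ge-2\int_0^1(\psi')^2 .
$$

This bounds $\lambda$ from above, so $\overline\lambda<+\infty$. Replacing $(\lambda,N)$ by $(-\lambda,-N)$ treats $\underline\lambda$. Since $\mathcal N=s^4N$, part (i) follows.

### Part (ii)

Fix $\lambda\in I$ and $\mu\in\mathbb R$. Put $b=b(\lambda)$ and $A=e^b\delta$, and consider the closed convex set

$$
D=\{M\in C[0,1]:M\ge-b\}.
$$

Given $M\in D$, solve (6) by Lemma 3, and set $k=V/s^2$ and $n=\lambda N+Q(k^2)$. Then $\|k\|\le A$, so (4) gives

$$
\mathcal R(M_\lambda)=\lambda N\le n\le\lambda N+A^2/8 .
$$

By Lemma 2 there is a unique $TM\in\mathcal X$ with $\mathcal R(TM)=n$, and

$$
-b\le M_\lambda\le TM\le\|\lambda N\|+A^2/8 .
$$

Thus $T$ maps $D$ into itself. The derivatives $(TM)'=n-\frac12(TM)^2$ are uniformly bounded as well, so $T(D)$ is precompact by the Arzelà–Ascoli theorem.

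Every solution of (5)–(6) has $\mathcal R(M)\ge\mathcal R(M_\lambda)$, and hence $M\in D$ by Lemma 2. Therefore the fixed points of $T$ correspond exactly to the solutions of (5)–(6).

Now let $M_1,M_2\in D$, with associated functions $V_i$, $k_i$, $n_i$. Then

$$
(V_1-V_2)''+M_1(V_1-V_2)'=(M_2-M_1)V_2' .
$$

Lemma 3, applied to this equation and then to $V_2$, gives

$$
\|k_1-k_2\|\le e^b\|V_2'\|_1\,\|M_1-M_2\|\le2Ae^b\|M_1-M_2\| .
$$

Since $TM_i\ge-b$, we obtain from (9), (8) and (4)

$$
\|TM_1-TM_2\|\le e^b\|n_1-n_2\|\le\frac{Ae^b}{4}\|k_1-k_2\|\le\tfrac12e^{4b}\delta^2\,\|M_1-M_2\| .
$$

So $T$ is continuous for every $\mu$, and Schauder's theorem gives a solution. Under (2), $T$ is a contraction, so the solution is unique.

As $\delta\le\frac\pi2|\mu|\,\|Z\|$, we may take

$$
\varepsilon_\lambda=\frac{2\sqrt2}{\pi}\,e^{-2b(\lambda)} .
$$

By convexity of $b$, the number $\min(\varepsilon_{\lambda_0},\varepsilon_{\lambda_1})$ works on all of $[\lambda_0,\lambda_1]\subset I$. ∎

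## 5. Proof of Proposition 1

**Step 1: the equations off the axis.** In spherical coordinates, the divergence equation and the $e_\theta$, $e_\varphi$ and $e_\rho$ components of the momentum equation read

$$
\begin{aligned}
&f+\dot g+g\cot\varphi=0,\\
&\dot H-gH=-\mu Z, &&H:=\dot h+h\cot\varphi,\\
&\dot\Pi=h^2\cot\varphi+\lambda Y, &&\Pi:=P+\tfrac12g^2-f,\\
&\ddot f+\dot f\cot\varphi-g\dot f+f^2+g^2+h^2+2P=-\lambda X .
\end{aligned}
$$

Write $g=sM$ and $h=V/s=sk$, and put

$$
L=sg=s^2M,\qquad E=s^2f+2tL+\tfrac12L^2 .
$$

The first equation says $f=L'$. Given this,

$$
E=s^4\,\mathcal R(M),\qquad E'=s^2f'+L(f+2).
\tag{10}
$$

Since $H=-V'$, the second equation is the differential equation in (6). The last two become

$$
\Pi=\lambda\int_0^\varphi Y\,d\tau-\int_0^t y\,k(y)^2\,dy+\text{const},\qquad
E''=-\lambda X-s^2k^2-2\Pi .
\tag{11}
$$

Suppose that $k\in C[0,1]$. By (3), a function $\Pi$ satisfying (11) exists if and only if

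$$
q:=E-\lambda\mathcal N-W[k^2]\quad\text{is a polynomial in $t$ of degree at most }2 .
\tag{12}
$$

This $\Pi$ is then unique. In particular, $M$ and $V$ determine all of $f,g,h,P$.

**Step 2: from a solution to $(M,V)$.** The profiles $f,g,h$ of a solution are bounded and vanish at $t=0$. For each $a<1$ they lie in $W^{1,2}(0,a)$, and $P\in L^2(0,a)$. The product rule holds in $W^{1,2}(0,a)$, so Step 1 is valid in distributions on $(0,1)$.

The functions $L=sg$ and $V=sh$ vanish at both endpoints. Since $L'=f$ is bounded and continuous on $[0,1)$, the function $M=L/s^2$ is bounded and lies in $C^1[0,1)$. Formula (7), applied to $V'$, now gives $V\in C^1[0,1]\cap C^2[0,1)$. Hence $k\in C[0,1]$, and (12) holds. Dividing by $s^4$ gives

$$
M'=\frac{q}{(1-t^2)^2}+\lambda N+Q(k^2)-\tfrac12M^2 .
$$

The last three terms are bounded. Unless $q(1)=q'(1)=0$, the first term has a fixed sign and is not integrable near $t=1$, which contradicts the boundedness of $M$. Also $q(0)=E(0)=0$ by the no-slip condition. So $q$ has three zeros counted with multiplicity, and therefore $q\equiv0$.

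Now $M'$ is bounded, so $M$ extends continuously to $t=1$. By the equation, so does $M'$. This proves (5)–(6).

**Step 3: from $(M,V)$ to a solution.** Let $(M,V)$ solve (5)–(6). Define $g=sM$, $h=sk$ and $f=(s^2M)'$. Then $E=\lambda\mathcal N+W[k^2]$, so (12) holds, and we define $P$ through (11). By Step 1 the equations hold off the axis. The no-slip condition holds because $M(0)=V(0)=0$ and $f(0)=E(0)=0$.

On $[0,1)$, equations (6), (3), (10) and (11) give in turn $V\in C^3$, $E\in C^3$, $M\in C^4$ and $\Pi\in C^2$. Hence $u\in C^3$ and $p\in C^2$ off the axis, up to the wall. There the momentum equation and its divergence give

$$
\Delta u=(u\cdot\nabla)u+\nabla p-F,\qquad
\Delta p=\operatorname{div}F-\sum_{i,j}\partial_iu_j\,\partial_ju_i .
\tag{13}
$$

It remains to cross the axis. We have $E\in C^2[0,1]$ and $E'(1)=0$, so $E'=O(s^2)$. Thus $f,g,h,P$ are bounded, and so is $f'$ by (10). The following quantities are then bounded too:

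$$
\frac gs=M,\quad \frac hs=k,\quad \dot f=-sf',\quad \dot g=-f-tM,\quad \dot h=-V'-tk,\quad \dot\Pi=stk^2+\lambda Y .
$$

Together these control every spherical component of $\rho^2\nabla u$ and $\rho^3\nabla p$. So $u$ and $p$ extend across the axis as locally Lipschitz functions, and $\operatorname{div}u=0$ in distributions.

Apply Green's formula, with a test function, outside a cylinder of radius $\epsilon$ about the axis. The boundary terms are $O(\epsilon)$, so both equations in (13) hold in distributions in all of $\mathbb R^3_+$. Thus $(u,p)$ is a solution.

Finally, the right sides of (13) are locally bounded, so $u,p\in C^{1,\alpha}_{\rm loc}(\mathbb R^3_+)$. The right side of the first equation is then in $C^{0,\alpha}_{\rm loc}$, so $u\in C^{2,\alpha}_{\rm loc}(\mathbb R^3_+)$. The axis meets the wall only at the origin, so regularity at the wall has already been shown. By Steps 1 and 2, every solution arises from this construction and hence has the stated regularity. ∎

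## References

[GT] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

[Go] M. A. Goldshtik, A paradoxical solution of the Navier–Stokes equations, *J. Appl. Math. Mech.* 24 (1960), 913–929.

[Ham] S. Hamada, Numerical solutions of Serrin's equations by double exponential transformation, *Publ. RIMS Kyoto Univ.* 43 (2007), 795–817.

[Har] P. Hartman, *Ordinary Differential Equations*, 2nd ed., SIAM, 2002.

[KMT] K. Kang, H. Miura and T.-P. Tsai, Green tensor of the Stokes system and asymptotics of stationary Navier–Stokes flows in the half space, *Adv. Math.* 323 (2018), 326–366.

[LL] E. H. Lieb and M. Loss, *Analysis*, 2nd ed., American Mathematical Society, 2001.

[MM] L. Markus and R. A. Moore, Oscillation and disconjugacy for linear differential equations with almost periodic coefficients, *Acta Math.* 96 (1956), 99–123.

[Se] J. Serrin, The swirling vortex, *Philos. Trans. Roy. Soc. London Ser. A* 271 (1972), 325–360.

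[Sh] Z. Shi, Self-similar solutions of stationary Navier–Stokes equations, *J. Differential Equations* 264 (2018), 1550–1580.

[WXZ] Y. Wang, C. Xie and S. Zhang, Self-similar stationary Navier–Stokes flows in a half-space with arbitrarily large swirl forcing, arXiv:2608.25432 (2026).
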